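\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\qnm}[1]{\left\llbracket #1\right\rrbracket}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\title{On Energy Laws and a Sharp Order Barrier of\\
Implicit--Explicit Methods for Linear Seminegative Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Implicit--explicit (IMEX) and exponential methods are designed so that only the nonstiff operator restricts the time step. We determine the highest order at which this is possible when the nonstiff and stiff operators are general seminegative operators that need not commute. For methods that pass $r$ vectors from one step to the next, the answer is \emph{exactly} $2r+2$, however many stages are allowed. In particular, no IMEX Runge--Kutta (RK) method of order five or higher is stable under a CFL condition on its explicit part, and there is a fourth-order IMEX RK method that is strongly stable under such a condition. For the usual exponential RK methods the barrier drops to two. The upper bound uses only the spectral radius, so it cannot be avoided by changing the norm. It follows from a rigidity theorem for noncommutative power series and the analysis of a singular stiff limit. The methods of optimal order are constructed by the energy method, extending the approach of [Z.~Sun, Y.~Wei, and K.~Wu, \emph{SIAM J. Numer. Anal.}, 60 (2022)] from one operator to two.
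\end{abstract}

\section{Introduction}

We study the time integration of the linear system
\begin{equation}\label{eq:ode}
\frac{d}{dt}u=L_1u+L_2u
\end{equation}
in a real Hilbert space $H$. Both operators are bounded and seminegative, that is, $\ip{L_iv,v}\le0$ for all $v\in H$. They need not be normal, and they need not commute. To a seminegative operator $A$ we attach the semi-norm $\qnm{v}_A:=(-2\ip{Av,v})^{1/2}$. Solutions of \eqref{eq:ode} then obey the energy law
\[
\frac{d}{dt}\nm{u}^2=-\qnm{u}_{L_1}^2-\qnm{u}_{L_2}^2\le0 .
\]
We have in mind the case $\nm{L_2}\gg\nm{L_1}$. It arises in upwind discretizations of wave problems, where $L_2$ contains the fast waves or the derivatives along a finely resolved direction. Implicit--explicit (IMEX) methods \cite{ARS,KC,Minion} and exponential methods \cite{CM,HO} treat $L_1$ explicitly and use resolvents or exponentials of $L_2$. Their purpose is to be stable under the Courant--Friedrichs--Lewy (CFL) condition
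\begin{equation}\label{eq:cfl}
\tau\nm{L_1}\le\lambda ,
\end{equation}
where $\tau$ is the time step and $\lambda>0$ is independent of $L_2$. We ask at which orders of accuracy this purpose can be met.

For a single operator, stability places no limit on the order. An A-stable Runge--Kutta (RK) method is strongly stable, meaning $\nm{u^{n+1}}\le\nm{u^n}$, by von Neumann's inequality \cite[Section IV.11]{HW}. Strong stability of explicit methods was proved by Tadmor \cite{Tadmor02} at order three and by Sun and Shu \cite{SS19} for the Taylor methods of every order $p\equiv3\pmod 4$. Further results on explicit methods are in \cite{AAJ,Tadmor23}. Sun, Wei, and Wu \cite{SWW} derived discrete energy laws for general implicit and explicit RK methods, with a closed formula for the diagonal Pad\'e approximations. Jiao, Sun, and Wu \cite{JSW} recently obtained the formula for the first subdiagonal.

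Much less is known when an implicit and an explicit method are combined. The customary analysis uses a scalar test equation with two parameters \cite{FHV,WLW,BM}. It detects instabilities of particular schemes, but it gives only necessary conditions when $L_1L_2\ne L_2L_1$. Theorems for noncommuting operators typically rely on additional structure, such as a symmetric definite or diffusive implicit part \cite{RSSZ,WSZ} or a relaxation structure \cite{MH}. We are not aware of an earlier order barrier for \eqref{eq:ode} under \eqref{eq:cfl}, or of an IMEX RK method of order above two that was proved strongly stable in this generality.

The classical barriers do not answer the question. Those of Dahlquist \cite{Dahlquist} and of Wanner, Hairer, and N{\o}rsett \cite{WHN} bound the order in terms of the number of implicit stages. Hairer's bound of four for algebraically stable diagonally implicit methods \cite{Hairer} disappears on linear autonomous problems; compare Lemma~\ref{lem:base}. Sheng's barrier \cite{Sheng} concerns exponential splittings with positive coefficients. In this paper neither the number of stages nor the signs of the weights are restricted. Our results are the following.
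\begin{itemize}
\item An IMEX or exponential method that carries $r$ vectors between steps and is stable under \eqref{eq:cfl} has order at most $2r+2$. For IMEX RK methods the bound is four. For the usual exponential RK methods it is two.
\item The bound $2r+2$ is attained for every $r$ by an IMEX method with a discrete energy inequality. For $r=1$ this is a strongly stable IMEX RK method of classical order four. Thus higher order can be obtained by storing more vectors, but not by adding stages alone.
\item The barrier comes from a general rigidity property. A stable method of order $2k+1$ must reproduce a small eigenvalue $w$ of $\tau(L_1+L_2)$ with a residual $O(|w|^{2k})$, even if $\tau L_1$ and $\tau L_2$ are much larger than $w$.
\end{itemize}

Section~\ref{sec:main} defines the methods and states the main theorems. Section~\ref{sec:barrier} proves the barrier, and Section~\ref{sec:ex} applies it to familiar schemes. Section~\ref{sec:energy} constructs the methods of optimal order, and Section~\ref{sec:concl} concludes. Several auxiliary proofs are collected in the appendices.

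\section{Semi-implicit methods and main results}\label{sec:main}

Throughout the paper,
\[
X:=\tau L_1,\qquad Y:=\tau L_2,\qquad Z:=X+Y .
\]
The adjoint of $A$ is $A^*$ and its spectral radius is $\rho(A)$.

\subsection{Methods, order, and stability}

We call $\psi$ an \emph{admissible function} if it is holomorphic near $(-\infty,0]$ and is a finite sum
\begin{equation}\label{eq:psi}
\psi(z)=\psi^\flat(z)+\sum_j q_j(z)e^{c_jz},\qquad \psi^\flat,\ q_j\ \text{rational},\quad \re c_j>0 .
\end{equation}
Examples are polynomials, $(1-\gamma z)^{-1}$ with $\gamma>0$, $e^z$, and $(e^z-1)/z$.

\begin{definition}
An \emph{$r$-value semi-implicit method} is a recursion
\[
U^{n+1}=S(X,Y)\,U^n,\qquad U^n\in H^r,
\]
in which each entry of the $r\times r$ matrix $S$ is a fixed noncommutative polynomial in $X$ and finitely many admissible functions $\psi(Y)$. It is an \emph{IMEX method} if these functions are rational. Complex coefficients are allowed, with $H$ complexified.
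\end{definition}

Let $\mathfrak F$ be the algebra of complex power series in the noncommuting variables $X,Y$ and a scalar variable $\sigma$, with coefficients that grow at most geometrically in the total degree. Such a series converges for all small matrix arguments. A square matrix over $\mathfrak F$ is invertible if its constant term is. We may equally use $X,Z$ as the noncommuting variables. The symbol $\cO_j$ stands for a series with no terms of total degree below $j$.

\begin{definition}
The method has \emph{order} $p$ if $1$ is an algebraically simple eigenvalue of $S(0,0)$ and there is a column $\Pi(X,Y)\in\mathfrak F^r$ with $\Pi(0,0)\neq0$ such that
\begin{equation}\label{eq:order}
S\,\Pi=\Pi\,e^{Z}+\cO_{p+1}.
\end{equation}
\end{definition}

The column $\Pi$ is the starting procedure. For $r=1$ and $\Pi=1$ this is the usual order on linear problems, and other choices of $\Pi$ cover processed methods.

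\begin{definition}
The method is \emph{CFL stable} if there is $\lambda>0$ such that $S(X,Y)$ is defined and $\rho(S(X,Y))\le1$ for all real seminegative matrices $X,Y$ of equal size with $\nm X\le\lambda$.
\end{definition}

\begin{remark}
This is a very weak requirement. It follows from energy decay in any norm. It also follows from a bound $\nm{S^n}\le C(1+n)^Ce^{Cn\tau}$ that is uniform under \eqref{eq:cfl}: fix $X$ and $Y$, put $L_1=X/\tau$ and $L_2=Y/\tau$, and let $\tau\to0$.
\end{remark}

\subsection{Main results}

\begin{theorem}[Sharp order barrier]\label{thm:main}
For every $r\ge1$, the highest order of a CFL stable $r$-value semi-implicit method is $2r+2$.
\end{theorem}

Both halves hold in a stronger form. For the upper bound, all that we need from the stiff regime is the following condition.
\begin{itemize}
\item[(B)] For some $\lambda>0$, $\rho(S(X,Y))$ is bounded over all real $4\times4$ pairs in which $X$ is seminegative, $\nm X\le\lambda$, and $Y$ is symmetric negative definite.
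\end{itemize}
Every CFL stable method satisfies (B). So does every method whose admissible functions are bounded on $(-\infty,0]$.

\begin{theorem}[Instability above the barrier]\label{thm:upper}
Suppose that an $r$-value semi-implicit method satisfies \textup{(B)} and has order $p\ge2r+3$. Then for every $\delta>0$ there are real seminegative matrices $X,Y$ of size $4r+8$ with
\[
\nm X\le\delta,\qquad \nm Y\le\delta,\qquad \rho(S(X,Y))>1 .
\]
\end{theorem}

Such a method is therefore not stabilized even by a CFL condition on both operators.

\begin{theorem}[Energy stability at the barrier]\label{thm:lower}
For every $r\ge1$ there are constants $\lambda_r,C_r>0$ and an $r$-value IMEX method of order $2r+2$ with the following properties. The entries of $S$ are real polynomials in $X$ and $(I-Y)^{-1}$. For all bounded seminegative $X,Y$ on $H$ with $\nm X\le\lambda_r$, there is a quadratic form $\cE$ on $H^r$ such that
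\[
C_r^{-1}\nm U^2\le\cE(U)\le C_r\nm U^2,\qquad \cE(SU)\le\cE(U).
\]
For $r=1$ we have $\cE(u)=\nm u^2$, and the method can be realized as an IMEX RK method of classical order four for smooth nonlinear problems.
\end{theorem}

Theorem~\ref{thm:main} follows at once from these two theorems.

\section{Order barrier}\label{sec:barrier}

In this section we work with complex matrices. A matrix $A$ is seminegative if $A+A^*\le0$ and strictly negative if $A+A^*<0$. The real $2m\times2m$ form of a complex $m\times m$ matrix $A$ is carried to $A\oplus\bar A$ by a unitary matrix that does not depend on $A$. Hence a bound for $\rho(S)$ on real pairs of size $2m$ gives the same bound on the corresponding complex pairs of size $m$. Padding with zeros passes stability from one size to all smaller sizes.

\subsection{Accuracy forced by stability}

The order conditions control errors in terms of $\nm X+\nm Y$. The next theorem shows that stability turns this into control in terms of a single eigenvalue of $X+Y$.

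\begin{theorem}[Rigidity]\label{thm:rigid}
Let $k,m\ge1$. Suppose that the method has order $p\ge2k+1$ and that $\rho(S)\le1$ for all sufficiently small seminegative pairs of size $m+2k$. Then there is a constant $C$ such that
\begin{equation}\label{eq:rigid}
\bigl|\det\bigl(S(X,Y)-e^{w}I\bigr)\bigr|\le C|w|^{2k}
\end{equation}
for all sufficiently small $m\times m$ matrices $X,Y$, seminegative or not, and every eigenvalue $w$ of $X+Y$.
\end{theorem}

We prepare the proof with two lemmas. Call $T\in\mathfrak F$ a \emph{characteristic series up to size $m$} if $T=Z-\sigma+\cO_{p+1}$ and, for matrices of each size at most $m$,
\[
\det(S-e^\sigma I)=q(\sigma,X,Y)\det T(\sigma,X,Y)
\]
near the origin, with $q$ holomorphic and nonvanishing.

\begin{lemma}\label{lem:reduce}
A method of order $p$ has a series $T_0$ that is characteristic up to every size.
\end{lemma}

The proof is in Appendix~\ref{app:reduce}. The second lemma is an elementary boundary Schwarz lemma, of the kind that underlies the rigidity theorem of Burns and Krantz \cite{BK}.

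\begin{lemma}\label{lem:hopf}
Let $\Omega$ be a connected open set of matrix pairs containing $(-zI,-zI)$ for all small $z$ with $\re z>0$. Let $f$ be holomorphic on $\Omega$ with $\re f\ge0$. If $f(-zI,-zI)$ extends holomorphically to $z=0$ and is $O(z^2)$, then $f\equiv0$.
\end{lemma}

\begin{proof}
A leading term $cz^l$ with $c\neq0$ and $l\ge2$ has negative real part on some ray in $\re z>0$. So $f(-zI,-zI)=0$, and $\re f$ attains its minimum inside $\Omega$. By the open mapping theorem, $f$ is constant.
\end{proof}

The proof of Theorem~\ref{thm:rigid} tests stability on matrices with one additional row and column. Using larger matrices to isolate the middle factor of a noncommutative expression is a familiar idea in the theory of matrix inequalities; see \cite{CHSY}.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Put $m_j:=m+2k-j$. For $j=0,\dots,2k$ we construct a characteristic series up to size $m_j$ of the form
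\begin{equation}\label{eq:Tj}
T_j=Z-\sigma+\sigma^jE_j,\qquad E_j=\cO_{p+1-j}.
\end{equation}
Setting $\sigma=w$ in $T_{2k}$ and using $\det(Z-wI)=0$ then gives \eqref{eq:rigid}. Lemma~\ref{lem:reduce} supplies $T_0$.

To pass from $j$ to $j+1$, take small strictly negative matrices $X',Y'$ of size $m_{j+1}$, a vector $x$, and a small real number $\varepsilon$. Consider the matrices of size $m_j$
\begin{equation}\label{eq:test}
X=\begin{pmatrix}0&-\varepsilon x^*\\ \varepsilon x&X'\end{pmatrix},\qquad
Y=\begin{pmatrix}w&\varepsilon x^*\\ -\varepsilon x&Y'\end{pmatrix},\qquad
Z=\begin{pmatrix}w&0\\0&X'+Y'\end{pmatrix}.
\end{equation}
They are seminegative when $\re w\le0$. Stability therefore gives, for small arguments,
\begin{equation}\label{eq:sign}
\det T_j=0\ \text{ and }\ \re\sigma>0\quad\Longrightarrow\quad\re w>0 .
\end{equation}
Let $e$ be the first coordinate vector. At $w=0$,
\begin{equation}\label{eq:border}
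Ze=0,\qquad e^*Z=0,\qquad Xe=\varepsilon\begin{pmatrix}0\\x\end{pmatrix},\qquad e^*X=-\varepsilon\,(0,\ x^*).
\end{equation}

\emph{(i) The step from $j=0$ to $j=1$.} Sort the words of $F:=T_0|_{\sigma=0}$ by their first and last letters:
\[
F=Z+Zg_{00}Z+Zg_{01}X+Xg_{10}Z+Xg_{11}X,\qquad g_{il}=\cO_{p-1}.
\]
Set $P:=1+Zg_{00}$, $b:=g_{10}Z+g_{11}X$, and $c:=Zg_{01}+Xg_{11}$. Multiplying out shows that
\begin{equation}\label{eq:factor}
F=A_1ZA_2+XhX,\qquad h:=g_{11}-g_{10}P^{-1}Zg_{01},
\end{equation}
where $A_1:=1+Xg_{10}P^{-1}$ and $A_2:=1+g_{00}Z+g_{01}X$ are both $1+\cO_p$. We claim that $h$ vanishes on small matrices of size $m_1$.

Among the small strictly negative pairs $(X',Y')$ with $F(X',Y')$ invertible, let $\Omega$ be the component containing the pairs $(-zI,-zI)$ for small $z$ with $\re z>0$. This makes sense because $F(-z,-z)=-2z+O(z^4)$. Fix a pair in $\Omega$ and insert \eqref{eq:test}. At $\sigma=\varepsilon=0$ we have $\det T_0=(w+O(w^4))\det F(X',Y')$. Hence $\det T_0=0$ defines a holomorphic function $w(\sigma,\varepsilon)$ with $w(0,0)=0$. By \eqref{eq:sign} and continuity, $\re w(0,\varepsilon)\ge0$.

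By \eqref{eq:border}, at $w=0$ we have $Fe=cXe$, $e^*F=e^*Xb$, and $e^*Fe=e^*Xg_{11}Xe$. The Schur complement of the lower right block of $F$ at $w=0$ is therefore $-\varepsilon^2f+O(\varepsilon^3)$, where
\[
f(X',Y'):=x^*\bigl(g_{11}-bF^{-1}c\bigr)(X',Y')\,x .
\]
The derivative of this Schur complement with respect to $w$ equals $1$ at $w=\varepsilon=0$. Thus $w(0,\varepsilon)=\varepsilon^2f+O(\varepsilon^3)$, and $\re f\ge0$ on $\Omega$. Since $p\ge3$, we have $g_{11}=\cO_2$ and $b,c=\cO_3$, so Lemma~\ref{lem:hopf} gives $f\equiv0$. As $x$ is arbitrary, $g_{11}=bF^{-1}c$ on $\Omega$. Consequently the block matrix
\[
\begin{pmatrix}g_{11}&b\\c&F\end{pmatrix}
=\begin{pmatrix}1&0\\X&1\end{pmatrix}
\begin{pmatrix}g_{11}&g_{10}Z\\Zg_{01}&PZ\end{pmatrix}
\begin{pmatrix}1&X\\0&1\end{pmatrix}
\]
has rank $m_1$ on $\Omega$. The block $PZ$ is invertible there, and its Schur complement in the middle factor is $h$. So $h=0$ on $\Omega$. By the identity theorem and padding, $h$ vanishes on all small pairs of size at most $m_1$.

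It follows that $T_1:=A_1^{-1}(T_0-XhX)A_2^{-1}$ is characteristic up to size $m_1$. By \eqref{eq:factor} it equals $Z$ at $\sigma=0$, so it has the form \eqref{eq:Tj}.

\emph{(ii) The step from $j$ to $j+1$ for $1\le j\le2k-1$.} Write
\[
E_j|_{\sigma=0}=XhX+Za+bZ,\qquad h=\cO_{p-1-j},\quad a,b=\cO_{p-j},
\]
with new series $h,a,b$. Insert \eqref{eq:test} with $\varepsilon$ fixed. At $\sigma=0$ we have $T_j=\diag(w,X'+Y')$, and $X'+Y'$ is invertible. Taking a Schur complement, we find that the root of $\det T_j=0$ is
\[
w(\sigma)=\sigma-\eta\,\sigma^j+O(\sigma^{j+1}),\qquad \eta:=e^*E_je\big|_{\sigma=w=0}.
\]
By \eqref{eq:border}, $\eta=-\varepsilon^2f+O(\varepsilon^3)$ with $f:=x^*h(X',Y')x$. By \eqref{eq:sign}, $\re w(\pm i\theta)\ge0$ for small $\theta>0$. Letting first $\theta\to0$ and then $\varepsilon\to0$ gives
\[
\re\bigl((\pm i)^jf\bigr)\ge0
\]
on the convex open set of small strictly negative pairs.

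If $j$ is odd, the holomorphic function $f$ is real and hence constant. Since $p-1-j\ge1$, it tends to zero at the origin, so $f\equiv0$. If $j$ is even, then $p-1-j\ge2$, and Lemma~\ref{lem:hopf} applied to $i^jf$ gives $f\equiv0$. In both cases $h$ vanishes on all small pairs of size at most $m_{j+1}$. Therefore
\[
T_{j+1}:=(1-\sigma^jb)\,(T_j-\sigma^jXhX)\,(1-\sigma^ja)
\]
is characteristic up to size $m_{j+1}$. The terms $\sigma^j(Za+bZ)$ cancel, so $T_{j+1}$ has the form \eqref{eq:Tj}.
\end{proof}

\subsection{The stiff limit}

Let $S^\flat$ be obtained from $S$ by replacing each function \eqref{eq:psi} by its rational part $\psi^\flat$. We use $W=Y^{-1}$ as a coordinate near $Y=\infty$.

\begin{lemma}\label{lem:stiff}
Assume \textup{(B)}. For $2\times2$ matrices $X$ and $W$, the coefficients of the polynomial $\zeta\mapsto\det(S^\flat(X,W^{-1})-\zeta I)$ are rational functions of $(X,W)$. They extend holomorphically to every point at which $W$ is nilpotent.
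\end{lemma}

The proof is in Appendix~\ref{app:stiff}. Let $P_\infty(\zeta)$ be the value of this polynomial at
\begin{equation}\label{eq:limitpair}
X_\infty=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
W_\infty=\begin{pmatrix}0&-1\\0&0\end{pmatrix}.
\end{equation}
It is monic of degree $2r$. We choose this point because, for \emph{every} $w$, it is a limit of pairs whose sum has the eigenvalue $w$. In the limit the method retains no information about $w$, and yet it must satisfy \eqref{eq:rigid}.

\begin{theorem}[Stiff limit criterion]\label{thm:limit}
Suppose that the method satisfies \textup{(B)} and has order $p\ge2k+1$ with $k\ge1$. If $\rho(S)\le1$ for all sufficiently small real seminegative pairs of size $4k+4$, then $(\zeta-1)^{2k}$ divides $P_\infty(\zeta)$.
\end{theorem}

\begin{proof}
Define
\[
Y(w,\mu):=\begin{pmatrix}w&\mu^2\\-1&-2\mu\end{pmatrix},\qquad
f(w,\mu):=\det\bigl(S(X_\infty,Y(w,\mu))-e^wI\bigr).
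\]
The matrix $X_\infty+Y(w,\mu)$ is upper triangular and has the eigenvalue $w$. The characteristic polynomial of $Y(w,\mu)$ is
\begin{equation}\label{eq:charY}
(z+\mu)^2-w(z+2\mu).
\end{equation}
At $w=0$ its only root is $-\mu$, so $f$ is holomorphic near $\{0\}\times[0,\infty)$.

Conjugation by $\diag(1,\beta)$ multiplies the lower left entries by $\beta$ and divides the upper right entries by $\beta$. If we fix a small $\beta>0$, the conjugated pair is small for all sufficiently small $w$ and $\mu$. Theorem~\ref{thm:rigid} with $m=2$ therefore gives
\begin{equation}\label{eq:vanish}
\partial_w^jf(0,\mu)=0,\qquad 0\le j<2k,
\end{equation}
for small $\mu$. By analytic continuation, \eqref{eq:vanish} holds for all $\mu\ge0$.

Now let $\mu\to\infty$. Uniformly in $|w|\le1$, the roots of \eqref{eq:charY} are $-\mu+O(\sqrt\mu)$, and
\[
Y(w,\mu)^{-1}=\frac1{\mu^2-2\mu w}\begin{pmatrix}-2\mu&-\mu^2\\1&w\end{pmatrix}\longrightarrow W_\infty .
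\]
In particular, $f(\cdot,\mu)$ is holomorphic in the unit disk for large $\mu$. Cauchy's formula on the circle $|z+\mu|=\mu^{2/3}$ shows that $S-S^\flat$ is exponentially small in $\mu$ and that $S^\flat$ grows at most polynomially. By Lemma~\ref{lem:stiff}, $f(w,\mu)\to P_\infty(e^w)$ uniformly in $|w|\le1$. The relations \eqref{eq:vanish} pass to the limit, so $P_\infty(e^w)=O(w^{2k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that the conclusion fails for some $\delta$. Then Theorem~\ref{thm:limit} applies with $k=r+1$, and $(\zeta-1)^{2r+2}$ divides a monic polynomial of degree $2r$. This is impossible.
\end{proof}

\section{Examples on the order barrier}\label{sec:ex}

\begin{example}[IMEX RK methods]
Consider
\[
u_i=u^n+\sum_{j<i}\hat a_{ij}Xu_j+\sum_{j\le i}a_{ij}Yu_j,\qquad
u^{n+1}=u^n+\sum_j(\hat b_jX+b_jY)u_j,
\]
with $a_{ii}\ge0$. Here $r=1$, so no such method of order five or higher is CFL stable. This covers the fifth-order scheme of Kennedy and Carpenter \cite{KC}. It also covers extrapolated IMEX Euler methods and semi-implicit deferred correction methods \cite{Minion} of order at least five, with any fixed number of sweeps.
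\end{example}

\begin{example}[Exponential and stiffly accurate methods]\label{ex:etd}
Suppose that all admissible functions are bounded on $(-\infty,0]$, and write $\psi(z)=\alpha_0+\alpha_1/z+O(z^{-2})$ as $z\to-\infty$. Then $P_\infty$ is the characteristic polynomial of the matrix $S_\infty$ obtained by substituting $X_\infty$ for $X$ and $\alpha_0I+\alpha_1W_\infty$ for $\psi(Y)$.

Let $r=1$ and $S=\sum_i\psi_i(Y)S_i(X,Y)$, where each $\psi_i$ vanishes at $-\infty$. The second row of $S_\infty$ is then zero, so $P_\infty\ne(\zeta-1)^2$. By Theorem~\ref{thm:limit} with $k=1$, such a method of order $p\ge3$ is unstable on arbitrarily small real seminegative pairs of size eight.

This applies to explicit exponential RK methods $u^{n+1}=e^Yu^n+\sum_ib_i(Y)Xu_i$ whose coefficients are built from the usual $\varphi$-functions \cite{HO}, including the fourth-order method of Cox and Matthews \cite{CM}. It also applies to the schemes of \cite{ARS} whose last implicit stage is the new solution, such as the third-order scheme $(4,4,3)$.

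By contrast, $S=I+(I+X)(I-Y)^{-1}Z$ has $S_\infty=I-W_\infty$ and $P_\infty=(\zeta-1)^2$. This expression is a building block of Section~\ref{sec:energy}.
\end{example}

\begin{example}[Symmetric hyperbolic systems]
Every unstable pair occurs in a standard discretization. Write $X=-iA_1-D_1$ and $Y=-iA_2-D_2$ with $A_l,D_l$ Hermitian and $D_l\ge0$. Replace these four matrices by their real forms, which are symmetric. The resulting pair is unitarily equivalent to $(X\oplus X^\top,Y\oplus Y^\top)$ and is still unstable.

Discretize $u_t+A_1u_{x_1}+A_2u_{x_2}=0$ on a periodic grid of width $h$, with the numerical fluxes $\frac12A_l(u^-+u^+)-\frac12D_l(u^+-u^-)$. The two directional operators $L_1,L_2$ are seminegative, with symbols
\[
h^{-1}\bigl(-iA_l\sin\xi_l-D_l(1-\cos\xi_l)\bigr).
\]
Treat the first direction explicitly and the second implicitly, as in \cite{WLW}, and take $\tau=h$. Then $\tau\nm{L_1}\le3\nm X$, and a mode with $\xi_1=\xi_2=\pi/2$ is amplified by the factor $\rho(S(X,Y))^{t/h}$ at time $t$.
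\end{example}

\begin{remark}
The growth per step can be slow. For $r=1$ and $\Pi=1$, the pairs in Theorem~\ref{thm:upper} satisfy $\rho(S)\le1+O(\delta^{p+1})$. At a fixed Courant number, however, the growth is exponential in $1/h$, as for Heun's method with central differences. Our theorems concern the class of all seminegative pairs and do not conflict with stability results for narrower classes.
\end{remark}

\section{Energy laws for methods of optimal order}\label{sec:energy}

We now prove Theorem~\ref{thm:lower}. Fix $r\ge1$, put $s:=r+2$, and assume $\nm X\le\lambda\le1/4$. The constants $C$, and those in $O(\cdot)$, do not depend on $H$, $X$, $Y$, $\lambda$, or the data. Define
\[
K:=(I-Y)^{-1},\qquad J:=(I-Z)^{-1},\qquad V:=J-I=ZJ .
\]
An IMEX method may use $K$ but not $J$. We first design a model scheme in terms of $V$ and $X$ that has extra dissipation. We then approximate it by an IMEX method in such a way that this dissipation absorbs the error.

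\subsection{Energy law of a model scheme}

Write $\qnm{\cdot}:=\qnm{\cdot}_Z$, so that $\qnm v_X\le\qnm v$. From $v=Jv-ZJv$ we get
\begin{equation}\label{eq:basic}
\nm v^2=\nm{Jv}^2+\nm{Vv}^2+\qnm{Jv}^2,\qquad
\ip{Vv,v}=-\nm{Vv}^2-\tfrac12\qnm{Jv}^2 .
\end{equation}
In particular, $\nm V\le1$ and $\qnm{Jv}\le\nm v$. A positive semidefinite operator $D$ satisfies $\nm{Dv}^2\le\nm D\ip{Dv,v}$. Taking $D=-(V+V^*+2V^*V)$ and $D=-(X+X^*)$ gives
\begin{equation}\label{eq:ibp}
\nm{V^*(I+2V)v+Vv}\le\qnm{Jv},\qquad
\nm{X^*v+Xv}\le\sqrt{2\lambda}\,\qnm v_X .
\end{equation}
These inequalities play the role of the discrete integration by parts in \cite{SS19,SWW}. We also note that $\qnm v_X\le\sqrt{2\lambda}\nm v\le\nm v$.

\begin{lemma}\label{lem:base}
There is a real polynomial $R$ with $R(V)=e^Z+\cO_{2s}$ such that, for every seminegative $Z$ and every $u\in H$, the number $d^2:=\nm u^2-\nm{R(V)u}^2$ is nonnegative and
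\begin{equation}\label{eq:base}
\nm{V^su}\le Cd,\qquad \qnm{Jf(V)u}\le C_f\,d\quad\text{for every real polynomial }f .
\end{equation}
\end{lemma}

Appendix~\ref{app:base} derives this from the Pad\'e energy law of \cite{JSW}. Our model scheme is
\begin{equation}\label{eq:model}
S_0:=R(V)+(-1)^{r+1}V^rGV^r,\qquad G:=XVX+X^4+2r^2\,VX^2V .
\end{equation}
Clearly $S_0=e^Z+\cO_{2r+3}$. The added term is a high-order artificial dissipation in the spirit of the superviscosity of \cite{SS21}, but it contains no adjoints. For $u\in H$ set
\[
x:=V^ru,\qquad y:=(-1)^{r+1}(V^*)^rR(V)u,
\]
and define the dissipation $\cD\ge0$ by
\begin{equation}\label{eq:D}
\cD^2:=d^2+\nm{XVx}^2+\nm{VXx}^2+\nm{X^2x}^2+\qnm{JXx}^2 .
\end{equation}

\begin{lemma}[Energy estimate]\label{lem:model}
For each of the four words $a\in\{V^2,VX,XV,X^2\}$,
\begin{equation}\label{eq:control}
\nm{ax}+\nm{a^*y}\le C\cD .
\end{equation}
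Moreover, $\nm{S_0u-R(V)u}\le C\lambda\cD$ and
\begin{equation}\label{eq:modelenergy}
\nm{S_0u}^2-\nm u^2\le-(1-C\sqrt\lambda)\,\cD^2 .
\end{equation}
\end{lemma}

\begin{proof}
Any polynomial $f$ can be written both as $(1+2t)f_1(t)+\alpha_1t^s$ and as $(1+t)f_2(t)+\alpha_2t^s$, with polynomials $f_1,f_2$ and constants $\alpha_1,\alpha_2$. The first form, with \eqref{eq:ibp} and \eqref{eq:base}, gives $V^*f(V)u=-Vf_1(V)u+O(d)$. The second gives $\qnm{f(V)u}_X=O(d)$. Hence
\begin{equation}\label{eq:rules}
V^*f(V)u=f^\sharp(V)u+O(d),\qquad X^*f(V)u=-Xf(V)u+O(\sqrt\lambda\,d),
\end{equation}
where $f^\sharp$ is the Taylor polynomial of degree $s-1$ of $-tf(t)/(1+2t)$. Since $R(t)=1+t+O(t^2)$ and $s=r+2$, repeated use of the first rule yields
\[
y=-x+(2r-1)Vx+O(d),\qquad V^*y=Vx+O(d),\qquad (V^*)^2y=O(d).
\]
The second rule then yields
\begin{equation}\label{eq:Xy}
X^*y=Xx-(2r-1)XVx+O(\sqrt\lambda\,d),\qquad X^*V^*y=-XVx+O(\sqrt\lambda\,d).
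\end{equation}
Next, $\qnm{Xx}_X\le\qnm{JXx}+\nm{VXx}\le2\cD$. Applying \eqref{eq:ibp} with $v=Xx$ to the first relation in \eqref{eq:Xy}, we obtain
\begin{equation}\label{eq:XXy}
V^*X^*y=O(\cD),\qquad (X^*)^2y=-X^2x+O(\sqrt\lambda\,\cD).
\end{equation}
Together with $V^2x=V^su=O(d)$, these relations prove \eqref{eq:control}.

Each word of $G$ is a two-letter word preceded by a factor containing $X$. Thus $\nm{Gx}\le C\lambda\cD$, which is the second assertion, and
\begin{equation}\label{eq:expand}
\nm{S_0u}^2-\nm u^2=-d^2+2\ip{Gx,y}+O(\lambda^2\cD^2).
\end{equation}
By \eqref{eq:basic}, \eqref{eq:Xy}, and \eqref{eq:XXy}, the following hold up to errors $O(\sqrt\lambda\,\cD^2)$:
\begin{align*}
\ip{XVXx,y}&=-\nm{VXx}^2-\tfrac12\qnm{JXx}^2-(2r-1)\ip{VXx,XVx},\\
\ip{X^4x,y}&=-\nm{X^2x}^2,\\
\ip{VX^2Vx,y}&=-\nm{XVx}^2 .
\end{align*}
The mixed term is at most $\frac12\nm{VXx}^2+\frac12(2r-1)^2\nm{XVx}^2$, and $2r^2-\frac12(2r-1)^2\ge\frac12$. Hence $2\ip{Gx,y}\le-(\cD^2-d^2)+C\sqrt\lambda\,\cD^2$. Inserting this in \eqref{eq:expand} proves \eqref{eq:modelenergy}.
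\end{proof}

\subsection{Realization as an IMEX method}

Replacing $J$ in \eqref{eq:model} by a truncated Neumann series is not enough. The dissipation \eqref{eq:D} controls only errors that carry a factor $V^r$ on \emph{both} sides. The $r$ stored vectors are used to produce these factors. As in Nordsieck's representation \cite{Nordsieck}, they approximate scaled time derivatives, namely $u,Vu,\dots,V^{r-1}u$.

Let $\pi$ be the column with entries $I,V,\dots,V^{r-1}$, and let $\pi'$ be the row with the same entries. Let $\Sigma$ be the $r\times r$ matrix with ones on the superdiagonal and zeros elsewhere. With the coordinate vectors $e_1,\dots,e_r$, set
\[
N:=VI_r-\Sigma,\qquad N':=VI_r-\Sigma^\top,\qquad B:=e_1e_1^\top+\Sigma-\Sigma^\top .
\]
The entries of $\pi$ commute, so
\begin{equation}\label{eq:pi}
N\pi=e_rV^r,\qquad \pi'N'=V^re_r^\top,\qquad \pi'B\pi=I .
\end{equation}
The matrix $B$ is invertible. Indeed, $B\xi=0$ implies $\xi_1^2=\xi^\top B\xi=0$, and the rows of $B$ then give $\xi_2=\dots=\xi_r=0$ in turn.

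Let $\mathfrak B$ be the Banach algebra of real series $\sum_ac_a\,a$ over words $a$ in $V$ and $X$, with the norm $\sum_a|c_a|4^{-n(a)}$. Here $n(a)$ counts the letters $X$ in $a$. These series converge in operator norm. Let $\mathfrak R$ be the ideal of series all of whose words satisfy $n(a)\ge2r+3$.

\begin{lemma}\label{lem:realize}
There is an $r\times r$ matrix $S$ of real polynomials in $X$ and $K$ such that
\begin{equation}\label{eq:S}
S=\pi S_0\pi'B+B^{-1}N'EN ,
\end{equation}
where $E$ is a fixed matrix with entries in $\mathfrak R$.
\end{lemma}

\begin{proof}
Call an operator \emph{computable} if it is a real polynomial in $X$ and $K$. Put
\[
\Lambda:=I-XK=(I-Z)K,\qquad \Lambda':=I-KX=K(I-Z),\qquad \Gamma:=\Lambda X=X\Lambda' .
\]
Then $\Lambda^{-1}=I+XJ$ and $(\Lambda')^{-1}=I+JX$. The operators
\[
V\Lambda=ZK=XK+K-I,\qquad \Lambda'V=KZ=KX+K-I
\]
are computable, and hence so are $V\Gamma$ and $\Gamma V$. Since $(I+ZK)(I-Z)=I-ZKX$, the operator
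\begin{equation}\label{eq:V0}
V-V\Gamma V=(I-ZKX)JZ=(I+ZK)Z=(I+X)KZ
\end{equation}
is computable too.

Let $M:=B\pi S_0\pi'B$. We claim that
\begin{equation}\label{eq:division}
M=M_0+M_1N+N'M_2N,
\end{equation}
where $M_0,M_1$ are constant real matrices and the entries of $M_2$ are polynomials in $V$ and $X$. For the part of $M$ that comes from $R(V)$, divide by $N$ on the right and then divide the quotient by $N'$ on the left. The remaining part is $\pm V^r(B\pi G\pi'B)V^r$. It has the form of the last term in \eqref{eq:division}, because $\Sigma^r=0$ gives
\[
V^rI_r=N'\sum_{j<r}V^{r-1-j}(\Sigma^\top)^j=\Bigl(\sum_{j<r}V^{r-1-j}\Sigma^j\Bigr)N .
\]

Now set
\[
A:=\Lambda^{-1}(M_2+M_1\Gamma)(\Lambda')^{-1}=(I+XJ)M_2(I+JX)+M_1X(I+JX).
\]
Its entries are polynomials in $X$ and $J$. Let $\widetilde A$ be obtained from $A$ by replacing $J$ with the computable operator
\[
\widetilde J:=\sum_{j=0}^{2r+2}(KX)^jK=J-(KX)^{2r+3}J .
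\]
The method is defined by
\begin{equation}\label{eq:method}
BS:=M_0+\bigl(M_1N-N'M_1\Gamma N\bigr)+(N'\Lambda)\,\widetilde A\,(\Lambda'N).
\end{equation}
The last term is computable. The middle term is $M_1(V-V\Gamma V)$ plus constant matrices times $I$, $V\Gamma$, $\Gamma V$, and $\Gamma$, so it is computable by \eqref{eq:V0}. Subtracting \eqref{eq:division} from \eqref{eq:method} gives \eqref{eq:S} with $E=\Lambda(\widetilde A-A)\Lambda'$.

Finally, $JX=X+VX$ has norm $1/2$ in $\mathfrak B$, so $K=(I+JX)^{-1}J\in\mathfrak B$. Therefore $\widetilde J-J\in\mathfrak R$, and the entries of $E$ lie in $\mathfrak R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
We take the method \eqref{eq:method}.

\emph{(i) Order.} The matrix $S(0,0)=e_1e_1^\top B$ has rank one and trace one, so $1$ is a simple eigenvalue. Elements of $\mathfrak R$ are $\cO_{2r+3}$. By \eqref{eq:pi} and \eqref{eq:S},
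\[
S\pi=\pi S_0+\cO_{2r+3}=\pi e^Z+\cO_{2r+3}.
\]
This is \eqref{eq:order} with $p=2r+2$.

\emph{(ii) The energy.} For $U\in H^r$ define
\[
u:=\pi'BU,\qquad z:=U-\pi u,\qquad \cE(U):=\nm u^2+\nm z^2 .
\]
Since $\nm V\le1$, the form $\cE$ is equivalent to $\nm U^2$, with constants depending only on $r$. For $r=1$ we have $u=U$ and $z=0$. Let $x,y,\cD$ be the quantities attached to $u$, and let $u_+,z_+$ be the two components of $SU$. With $h:=ENU=E(e_rx+Nz)$, relations \eqref{eq:pi} and \eqref{eq:S} give
\begin{equation}\label{eq:update}
u_+=S_0u+V^rh_r,\qquad z_+=B^{-1}N'h-\pi V^rh_r ,
\end{equation}
where $h_r$ is the last component of $h$.

\emph{(iii) The remainder.} Every word in an entry $E_{ij}$ contains at least five letters $X$. Splitting off the first two and the last two letters gives
\[
E_{ij}=\sum_{a,b}a\,E_{ij}^{ab}\,b,\qquad a,b\in\{V^2,VX,XV,X^2\}.
\]
Each word of $E_{ij}^{ab}\in\mathfrak B$ still contains a letter $X$. Since $\lambda^n\le4\lambda\cdot4^{-n}$ for $n\ge1$, the operator norm of $E_{ij}^{ab}$ is at most $C\lambda$. By \eqref{eq:control},
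\begin{equation}\label{eq:h}
\nm h\le C\lambda(\cD+\nm z),\qquad |\ip{h_r,y}|\le C\lambda\,\cD\,(\cD+\nm z).
\end{equation}

\emph{(iv) The energy law.} By Lemma~\ref{lem:model} and the definition of $y$,
\[
\ip{V^rh_r,S_0u}=(-1)^{r+1}\ip{h_r,y}+O(\lambda\cD\nm h).
\]
Combining this with \eqref{eq:modelenergy}, \eqref{eq:update}, and \eqref{eq:h}, we find
\[
\nm{u_+}^2+\nm{z_+}^2\le\nm u^2-(1-C\sqrt\lambda)\cD^2+C\lambda\nm z^2 .
\]
For a sufficiently small $\lambda=\lambda_r$ this becomes
\begin{equation}\label{eq:law}
\cE(SU)-\cE(U)\le-\tfrac12\cD^2-\tfrac12\nm z^2\le0 .
\end{equation}
The realization as a Runge--Kutta method for $r=1$ is given in Appendix~\ref{app:rk}.
\end{proof}

\begin{remark}
For $r=1$ the energy does not depend on $X$ or $Y$. Strong stability therefore persists on any sequence of time steps satisfying \eqref{eq:cfl} with $\lambda=\lambda_1$. For general $r$, combining $M$ equal substeps into one step replaces $\lambda_r$ by $M\lambda_r$ without changing $r$ or the order. Thus Theorem~\ref{thm:main} remains true if the value of $\lambda$ is prescribed.
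\end{remark}

\section{Conclusions}\label{sec:concl}

We have found the exact order barrier for IMEX and exponential methods that are stable, for all pairs of seminegative operators, under a CFL condition on the explicit part alone. It equals $2r+2$ for methods carrying $r$ vectors, and hence four for IMEX RK methods. The upper bound holds for spectral stability, while the extremal methods dissipate an energy. The barrier is therefore the same for these two notions and for every notion between them. The construction proves existence only: it uses many stages, and we have not computed $\lambda_r$. Finding efficient methods at the barrier remains open. Theorem~\ref{thm:limit} gives an algebraic condition that any candidate must satisfy.

\appendix

\section{Proof of Lemma~\ref{lem:reduce}}\label{app:reduce}

\begin{proof}
After a constant change of basis, $S(0,0)=\diag(1,S')$ with $S'-I$ invertible, and $\Pi(0,0)=e_1$. The matrix $A$ with columns $\Pi,e_2,\dots,e_r$ is invertible over $\mathfrak F$. By \eqref{eq:order}, the first column of $A^{-1}(S-e^\sigma I)A$ is $e_1(e^Z-e^\sigma)+\cO_{p+1}$. Its lower right block has constant term $S'-I$ and is invertible. The Schur complement of that block is $e^Z-e^\sigma+\cO_{p+1}$. For $r=1$ the block is absent and the same expression results. Finally,
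\[
e^Z-e^\sigma=\Bigl(e^\sigma\sum_{j\ge0}\frac{(Z-\sigma)^j}{(j+1)!}\Bigr)(Z-\sigma).
\]
Multiplying the Schur complement on the left by the inverse of the first factor gives $T_0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:stiff}}\label{app:stiff}

\begin{proof}
The rational functions $\psi^\flat(1/t)$ have a common denominator $t^aQ(t)$ with $Q(0)\ne0$. Each coefficient in question thus has the form
\begin{equation}\label{eq:coef}
\frac{\mathcal N(X,W)}{(\det W)^\alpha\,(\det Q(W))^{\alpha'}}
\end{equation}
with a polynomial $\mathcal N$. Choose $\alpha\ge0$ minimal. Since $\det Q(W)=Q(0)^2$ for nilpotent $W$, it suffices to show that $\alpha=0$.

Suppose that $\alpha\ge1$. Fix a seminegative $X$ with $\nm X\le\lambda$, a unit vector $v\in\mathbb C^2$, and an integer $l\ge1$. For $t\downarrow0$ put
\[
W=-t\,vv^*-t^l(I-vv^*).
\]
Then $Y=W^{-1}$ is Hermitian, with eigenvalues $-t^{-1}$ and $-t^{-l}$. Hence $S-S^\flat$ is exponentially small in $1/t$, while $S^\flat$ grows at most polynomially. By (B), the characteristic polynomial of $S$ has bounded coefficients, so \eqref{eq:coef} stays bounded. It follows that $\mathcal N(X,W)=O(t^{l+1})$, and therefore $\mathcal N(X,-t\,vv^*)=O(t^l)$. As $l$ is arbitrary, this polynomial in $t$ is zero.

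Thus the polynomial $\mathcal N(X,-v\tilde v^\top)$ vanishes whenever $X$ lies in a nonempty open set and $\tilde v=\bar v$. It must vanish identically. So $\mathcal N$ vanishes wherever $\det W=0$. Since $\det W$ is irreducible, it divides $\mathcal N$, contrary to the minimality of $\alpha$.
\end{proof}

\section{Proof of Lemma~\ref{lem:base}}\label{app:base}

We use the following facts from \cite[Section 3]{JSW}. Let $R_*=P/Q=e^z+O(z^{2s})$ be the Pad\'e approximation with $\deg P=s-1$, $\deg Q=s$, and $Q(0)=1$. The zeros of $Q$ lie in $\re z>0$. For every bounded seminegative $Z$, with $\hat u:=Q(Z)^{-1}u$,
\begin{equation}\label{eq:pade}
d_*^2:=\nm u^2-\nm{R_*(Z)u}^2
=\kappa^2\nm{Z^s\hat u}^2+\sum_{i=0}^{s-1}\frac{(i!)^2}{(2i)!\,(2i+1)!}\qnm{\sum_{j=i}^{s-1}\mu_{ij}Z^j\hat u}^2 .
\end{equation}
Here $\kappa=(s-1)!/(2s-1)!$, and the $\mu_{ij}$ are real constants with $\mu_{ii}=1$.

\begin{proof}[Proof of Lemma~\ref{lem:base}]
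The map $t=z/(1-z)$ sends the closed left half-plane, including $\infty$, onto the disk $\Delta=\{|2t+1|\le1\}$. As a function of $t$, $R_*$ is holomorphic near $\Delta$. Applying \eqref{eq:pade} to skew-symmetric $2\times2$ matrices gives, for imaginary $z$,
\[
1-|R_*|^2=\kappa^2|z|^{2s}/|Q(z)|^2\ge c\,|t|^{2s}
\]
with some $c>0$. Write $R_*=R_0(t)+t^{2s}\eta(t)$, where $R_0$ is a Taylor polynomial. Choose a real polynomial $\tilde\eta$ with $|\tilde\eta-\eta|\le c/4$ on $\Delta$, and put $R:=R_0+t^{2s}\tilde\eta$. Then $R(V)=e^Z+\cO_{2s}$. On $\partial\Delta$, and hence on $\Delta$, we have $|2R-R_*|\le1$. By von Neumann's inequality, $2R(V)-R_*(Z)$ is a contraction. Since $R(V)$ is the average of this operator and $R_*(Z)$, convexity gives $d^2\ge d_*^2/2$.

The matrix $(\mu_{ij})$ is unit triangular, so \eqref{eq:pade} now shows that $\nm{Z^s\hat u}\le Cd$ and $\qnm{Z^j\hat u}\le Cd$ for $j<s$. We have $V^su=J^sQ(Z)\,Z^s\hat u$, and $J^sQ(Z)$ is a polynomial in $V$. This proves the first bound in \eqref{eq:base}.

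For the second, $Jf(V)u=g(Z)\hat u$ with $g(z)=f(t)Q(z)/(1-z)$. Let $g_0$ be the Taylor polynomial of $g$ of degree $s-1$. The rational function $(g-g_0)/z^s$ vanishes at infinity and has no pole other than $z=1$. It therefore equals $f_1(t)/(1-z)$ for a polynomial $f_1$. By \eqref{eq:basic},
\[
\qnm{Jf(V)u}\le\qnm{g_0(Z)\hat u}+\nm{f_1(V)Z^s\hat u}\le C_f\,d . \qedhere
\]
\end{proof}

\section{Runge--Kutta form of the one-step method}\label{app:rk}

Consider $u'=f(u)+g(u)$ with smooth $f$ and $g$. Let $\Phi(v)$ be the solution of $\Phi=v+\tau g(\Phi)$. In the operations below, every argument of $f$ or $\Phi$ is $u^n$ plus a linear combination of increments $\tau f(\cdot)$ and $\tau g(\Phi(\cdot))$ computed earlier. They therefore define an IMEX RK method.

Start from the classical explicit RK method of order four. Replace each evaluation $\tau g(v)$ by $\kappa_4$, where
\[
\kappa_0=0,\qquad \kappa_{i+1}=\tau g\bigl(\Phi(v-\kappa_i)\bigr).
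\]
This iteration has the fixed point $\tau g(v)$ and contracts by a factor $O(\tau)$. Hence $\kappa_4=\tau g(v)+O(\tau^5)$, and the resulting method has order four. On \eqref{eq:ode} it reduces to a polynomial $S_1$ in $X$ and $K$.

Let $S$ be given by \eqref{eq:method} with $r=1$. Since $S-S_1=\cO_5$ and $K-I=Y+\cO_2$, the difference $S-S_1$ is a linear combination of words of length at least five in the letters $X$ and $K-I$. Evaluate each word from right to left. For its rightmost letter take $\delta=\tau f(u^n)$ or $\delta=\tau g(\Phi(u^n))$, respectively. For each further letter replace $\delta$ by
\[
\tau f(u^n+\delta)-\tau f(u^n)\qquad\text{or}\qquad \tau g(\Phi(u^n+\delta))-\tau g(\Phi(u^n)).
\]
The result is $O(\tau^5)$, and on \eqref{eq:ode} it equals the word applied to $u^n$. Adding these terms to the method above preserves order four and changes its amplification operator from $S_1$ to $S$. This completes the proof of Theorem~\ref{thm:lower}.

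\begin{thebibliography}{99}\small

\bibitem{AAJ} F.~Achleitner, A.~Arnold, and A.~J\"ungel, \emph{Necessary and sufficient conditions for strong stability of explicit Runge--Kutta methods}, arXiv:2308.05689.

\bibitem{ARS} U.~M.~Ascher, S.~J.~Ruuth, and R.~J.~Spiteri, \emph{Implicit-explicit Runge--Kutta methods for time-dependent partial differential equations}, Appl. Numer. Math., 25 (1997), pp.~151--167.

\bibitem{BK} D.~M.~Burns and S.~G.~Krantz, \emph{Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary}, J. Amer. Math. Soc., 7 (1994), pp.~661--676.

\bibitem{BM} T.~Buvoli and M.~L.~Minion, \emph{On the stability of exponential integrators for non-diffusive equations}, J. Comput. Appl. Math., 409 (2022), 114126.

\bibitem{CHSY} J.~F.~Camino, J.~W.~Helton, R.~E.~Skelton, and J.~Ye, \emph{Matrix inequalities: a symbolic procedure to determine convexity automatically}, Integral Equations Operator Theory, 46 (2003), pp.~399--454.

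\bibitem{CM} S.~M.~Cox and P.~C.~Matthews, \emph{Exponential time differencing for stiff systems}, J. Comput. Phys., 176 (2002), pp.~430--455.

\bibitem{Dahlquist} G.~Dahlquist, \emph{A special stability problem for linear multistep methods}, BIT, 3 (1963), pp.~27--43.

\bibitem{FHV} J.~Frank, W.~Hundsdorfer, and J.~G.~Verwer, \emph{On the stability of implicit-explicit linear multistep methods}, Appl. Numer. Math., 25 (1997), pp.~193--205.

\bibitem{Hairer} E.~Hairer, \emph{Highest possible order of algebraically stable diagonally implicit Runge--Kutta methods}, BIT, 20 (1980), pp.~254--256.

\bibitem{HW} E.~Hairer and G.~Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed., Springer, Berlin, 1996.

\bibitem{HO} M.~Hochbruck and A.~Ostermann, \emph{Exponential integrators}, Acta Numer., 19 (2010), pp.~209--286.

\bibitem{JSW} M.~Jiao, Z.~Sun, and K.~Wu, \emph{On energy laws and stability of first-subdiagonal Pad\'e approximants for linear seminegative problems}, arXiv:2608.09239.

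\bibitem{KC} C.~A.~Kennedy and M.~H.~Carpenter, \emph{Additive Runge--Kutta schemes for convection-diffusion-reaction equations}, Appl. Numer. Math., 44 (2003), pp.~139--181.

\bibitem{MH} Z.~Ma and J.~Huang, \emph{Uniform accuracy of implicit-explicit Runge--Kutta methods for linear hyperbolic relaxation systems}, arXiv:2410.07254.

\bibitem{Minion} M.~L.~Minion, \emph{Semi-implicit spectral deferred correction methods for ordinary differential equations}, Commun. Math. Sci., 1 (2003), pp.~471--500.

\bibitem{Nordsieck} A.~Nordsieck, \emph{On numerical integration of ordinary differential equations}, Math. Comp., 16 (1962), pp.~22--49.

\bibitem{RSSZ} R.~R.~Rosales, B.~Seibold, D.~Shirokoff, and D.~Zhou, \emph{Unconditional stability for multistep ImEx schemes: theory}, SIAM J. Numer. Anal., 55 (2017), pp.~2336--2360.

\bibitem{Sheng} Q.~Sheng, \emph{Solving linear partial differential equations by exponential splitting}, IMA J. Numer. Anal., 9 (1989), pp.~199--212.

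\bibitem{SS19} Z.~Sun and C.-W.~Shu, \emph{Strong stability of explicit Runge--Kutta time discretizations}, SIAM J. Numer. Anal., 57 (2019), pp.~1158--1182.

\bibitem{SS21} Z.~Sun and C.-W.~Shu, \emph{Enforcing strong stability of explicit Runge--Kutta methods with superviscosity}, Commun. Appl. Math. Comput., 3 (2021), pp.~671--700.

\bibitem{SWW} Z.~Sun, Y.~Wei, and K.~Wu, \emph{On energy laws and stability of Runge--Kutta methods for linear seminegative problems}, SIAM J. Numer. Anal., 60 (2022); arXiv:2201.06501.

\bibitem{Tadmor02} E.~Tadmor, \emph{From semidiscrete to fully discrete: stability of Runge--Kutta schemes by the energy method. II}, in Collected Lectures on the Preservation of Stability under Discretization, SIAM, Philadelphia, 2002, pp.~25--49.

\bibitem{Tadmor23} E.~Tadmor, \emph{Runge--Kutta methods are stable}, arXiv:2312.15546.

\bibitem{WSZ} H.~Wang, C.-W.~Shu, and Q.~Zhang, \emph{Stability and error estimates of local discontinuous Galerkin methods with implicit-explicit time-marching for advection-diffusion problems}, SIAM J. Numer. Anal., 53 (2015), pp.~206--227.

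\bibitem{WHN} G.~Wanner, E.~Hairer, and S.~P.~N{\o}rsett, \emph{Order stars and stability theorems}, BIT, 18 (1978), pp.~475--489.

\bibitem{WLW} H.~Weller, S.-J.~Lock, and N.~Wood, \emph{Runge--Kutta IMEX schemes for the horizontally explicit/vertically implicit (HEVI) solution of wave equations}, J. Comput. Phys., 252 (2013), pp.~365--381.

\end{thebibliography}

\end{document}
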